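\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\ft}{ft}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\PP}{PP}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\wt}{wt}

\title{Thresholds of Block Graphs via an Integral Polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

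\begin{document}

\begin{abstract}
LaClair proved that the F-threshold and the log canonical threshold of the binomial edge ideal of a block graph both equal the optimal value of the fractional path packing program. We give a short proof. We record only the degree of each vertex inside each block, and a rank count shows that the resulting polytope has integral vertices. A gluing lemma, valid in every characteristic, turns an integral point into a product of minors outside the Frobenius power of the maximal ideal. In odd characteristic the proof determines every term of the sequence defining the F-threshold.

A separate remark shows that the formula for the log canonical threshold holds for all graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The linear program for matchings in a graph also measures the singularities of its monomial edge ideal. The following statement combines results of Howald \cite{How} in characteristic zero, Hara and Yoshida \cite{HY} in characteristic $p$, and Balinski (see \cite{LPl}) on half-integrality.

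\begin{thmx}[classical]\label{thm:classical}
The log canonical threshold of the edge ideal of a graph, and its F-threshold in any prime characteristic, equal the fractional matching number of the graph. This number lies in $\frac12\Z$.
\end{thmx}

This paper concerns the analogue of Theorem \ref{thm:classical} for the following ideals.

\begin{defn}[\cite{HHHKR}, \cite{Oht}]
Let $G=(V,E)$ be a simple graph with $V=\{1,\dots,n\}$ and $E\neq\varnothing$. In $\Z[X_1,\dots,X_n,Y_1,\dots,Y_n]$ put $f_{ij}:=X_iY_j-X_jY_i$, and write $f_e:=f_{ij}$ when $e=\{i,j\}$ with $i<j$. The \emph{binomial edge ideal} of $G$ is $J_G:=(f_e\mid e\in E)$.
\end{defn}

We write $\ft(J_{G,p})$ for the F-threshold of the reduction of $J_G$ modulo a prime $p$ (Definition \ref{def:ft}), and $\lct(J_G)$ for the log canonical threshold at the origin of its extension to $\C$. The two are related by a general theorem of Musta\c{t}\u{a}, Takagi and Watanabe, which rests on \cite{HY}.

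\begin{thm}[{\cite[Theorem 3.4]{MTW}}]\label{thm:MTW}
Let $I$ be a nonzero ideal in a polynomial ring over $\Z$, contained in the ideal of the variables. Then $\lct(I)=\lim_{p\to\infty}\ft(I_p)$.
\end{thm}

Shibuta and Takagi \cite{ST} used linear programs to compute log canonical thresholds of certain binomial ideals, and Hern\'andez \cite{Her} treated F-thresholds of binomial hypersurfaces. Miller, Singh and Varbaro \cite{MSV} found the F-thresholds of determinantal ideals, among them $J_{K_n}$. Other invariants of binomial edge ideals in characteristic $p$ are studied in \cite{LM} and \cite{RR}; the threshold in \cite{RR} is that of the maximal ideal modulo $J_G$. The work closest to ours is that of LaClair \cite{LaC}, who introduced the program below. For $x\in\Q^E$ and $U\subseteq V$, let $x(U)$ be the sum of $x_e$ over the edges with both ends in $U$.
\begin{equation}\label{eq:PP}
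\begin{aligned}
\text{maximize}\quad & \textstyle\sum_{e\in E}x_e\\
\text{subject to:}\quad & x_e\ge 0 &&\text{for all } e\in E,\\
& \textstyle\sum_{e\ni v}x_e\le 2 &&\text{for all } v\in V,\\
& x(U)\le |U|-1 &&\text{for all } \varnothing\ne U\subseteq V.
\end{aligned}
\end{equation}
Its optimal value is denoted by $\PP_{G,\Q}$. A \emph{block graph} is a graph all of whose blocks are complete. The main theorem of \cite{LaC} is the following.

\begin{thmx}[{LaClair \cite[Theorem 4.14, Corollary 4.18]{LaC}}]\label{thm:main}
If $G$ is a block graph and $p$ is any prime, then
\[
\ft(J_{G,p})=\lct(J_G)=\PP_{G,\Q}\in\tfrac12\Z .
\]
\end{thmx}

The proof in \cite{LaC}, the only one we know of, has four stages. The upper bound comes from an estimate in \cite{MSV} and a limit of polytopes. The threshold of a ``triangle path'' is computed from tables of exponents and Lucas's theorem, with a separate table for $p=2$. An induction carrying nine conditions then handles graphs in which each vertex lies in at most two blocks. Exchange arguments, duality and a second induction give the general case.

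We reprove Theorem \ref{thm:main} in a sharper form. Let $\nu_q(J_G)$ be the largest $r$ for which $J_{G,p}^{\,r}$ is not contained in the ideal of $q$-th powers of the variables.

\begin{thmx}\label{thm:nu}
If $G$ is a block graph and $q$ is a power of a prime $p$, then $\PP_{G,\Q}\in\frac12\Z$ and
\[
2\left\lfloor \tfrac{q-1}{2}\right\rfloor\PP_{G,\Q}\;\le\;\nu_q(J_G)\;\le\;(q-1)\PP_{G,\Q}.
\]
In particular, $\nu_q(J_G)=(q-1)\PP_{G,\Q}$ when $p$ is odd.
\end{thmx}

Section \ref{sec:background} fixes notation. Section \ref{sec:algebra} contains the algebra. There the upper bound follows from the pigeonhole principle, and one gluing lemma (Lemma \ref{lem:glue}) replaces the tables and all binomial coefficients. Section \ref{sec:block} contains the combinatorics. There the integrality of one polytope (Proposition \ref{prop:integral}) replaces both inductions on block graphs. Apart from Theorem \ref{thm:MTW}, which passes to characteristic zero exactly as in \cite{LaC}, the proof uses only the textbook facts in Section \ref{sec:background}.

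Two additions follow the proof and are not needed for it. Corollary \ref{cor:six} recovers the further descriptions of the threshold in \cite[Theorem 4.14]{LaC}. Proposition \ref{prop:lct} shows that $\lct(J_G)=\PP_{G,\Q}$ for every graph, which is the first part of \cite[Conjecture 1.3]{LaC}.

\subsection*{Acknowledgments}
Two ideas are taken from \cite{LaC}: comparing exponent vectors with \eqref{eq:PP}, and bounding the threshold from below by subgraphs made of paths and half-weighted triangles. The pigeonhole step is the usual one for bounding a threshold by a height; compare \cite{TW} and \cite{MSV}. Counting tight constraints at a vertex of a polytope is the standard device of iterative rounding \cite{LRS}. Our inequalities \eqref{eq:QB} have the shape of Jeroslow's inequalities for the parity polytope \cite{Jer}, and Proposition \ref{prop:integral} parallels the exactness of linear programming decoding on cycle-free Tanner graphs; see \cite{FWK} and \cite[Lemma 28]{VK}.

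\section{Background}\label{sec:background}

\subsection{Linear Programs}
A linear function on a nonempty polytope attains its maximum at a vertex, and a vertex is not the midpoint of two other points of the polytope. An inequality is \emph{tight} at a point if it holds there with equality.

\subsection{Blocks}
A \emph{block} of a graph $G$ is a maximal connected subgraph that has at least one edge and has no cut vertex of its own. We use the same letter for a block and its vertex set. Each edge and each cycle of $G$ lies in exactly one block.

Let $T_G$ be the bipartite graph whose \emph{nodes} are the vertices and the blocks of $G$, with an edge $(B,v)$ whenever $v\in B$. Then $T_G$ is a forest; see \cite[Section 3.1]{Die}. Root each of its trees and list the blocks by increasing distance from the roots. In this order each block meets the union of the earlier blocks in at most one vertex.

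\subsection{F-Thresholds}
Let $R:=\F_p[X_1,\dots,X_n,Y_1,\dots,Y_n]$, let $q>1$ be a power of $p$, and let $\m^{[q]}:=(X_i^q,Y_i^q\mid i\in V)$. A polynomial lies outside $\m^{[q]}$ exactly when one of its monomials has all exponents less than $q$.

\begin{defn}[\cite{MTW}]\label{def:ft}
Put $\nu_q(J_G):=\max\{r\mid J_G^rR\not\subseteq\m^{[q]}\}$. The \emph{F-threshold} is $\ft(J_{G,p}):=\lim_{q\to\infty}\nu_q(J_G)/q$.
\end{defn}

If $H$ is a subgraph of $G$, then $J_H\subseteq J_G$ and so $\nu_q(J_H)\le\nu_q(J_G)$.

A \emph{product of minors} is a polynomial $F=\prod_e f_e^{m_e}\in R$ with integers $m_e\ge0$. It is nonzero, and it is homogeneous in the $X$'s, in the $Y$'s, and in each pair $X_v,Y_v$. Its degree in that pair is $\deg_vF:=\sum_{e\ni v}m_e$.

\section{Linear Programs and Products of Minors}\label{sec:algebra}

\subsection{The Upper Bound}

\begin{prop}\label{prop:upper}
For every graph $G$ we have $\nu_q(J_G)\le(q-1)\PP_{G,\Q}$.
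\end{prop}

\begin{proof}
Choose $F=\prod_{e\in E}f_e^{m_e}\notin\m^{[q]}$ with $\sum_e m_e=\nu_q(J_G)$. It suffices to show that the vector $m/(q-1)$ is feasible for \eqref{eq:PP}. Some monomial of $F$ has all exponents at most $q-1$, so $\sum_{e\ni v}m_e=\deg_vF\le2(q-1)$ for every $v$.

Now let $u\in U\subseteq V$, put $M:=m(U)$, and let $I$ be generated by the $|U|-1$ minors $f_{uj}$ with $j\in U\smallsetminus\{u\}$. The identity
\[
X_uf_{ij}=X_if_{uj}-X_jf_{ui}
\]
gives $X_u^MF\in I^M$. If $M>(|U|-1)(q-1)$, then the pigeonhole principle gives
\[
X_u^MF\in(f_{uj}^q\mid j\in U\smallsetminus\{u\})\subseteq(Y_1^q,\dots,Y_n^q).
\]
Multiplying by $X_u^M$ changes no exponent of any $Y_i$. Hence $F\in(Y_1^q,\dots,Y_n^q)\subseteq\m^{[q]}$, a contradiction.
\end{proof}

\subsection{Gluing and the Lower Bound}
A linear change of the two rows of variables with determinant one fixes every minor. This lets two factors that share a vertex $v$ keep out of each other's way: one uses $X_v$ and the other uses $Y_v$.

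\begin{lem}\label{lem:glue}
Let $F,F'\notin\m^{[q]}$ be products of minors, and let $v$ be a vertex. Suppose that $F$ and $F'$ have no variable in common except possibly $X_v,Y_v$, and that $a:=\deg_vF$ and $b:=\deg_vF'$ are less than $q$. Then $FF'\notin\m^{[q]}$.
\end{lem}

\begin{proof}
Write $F=\sum_{k=0}^aF_kX_v^{a-k}Y_v^k$ with each $F_k$ free of $X_v,Y_v$, and put $\n:=(X_i^q,Y_i^q\mid i\ne v)$. Let $t$ be a new variable and let $\sigma$ be the substitution $Y_i\mapsto Y_i-tX_i$ for all $i\ne v$. It fixes $f_{ij}$ for $i,j\neq v$. It sends $Y_j$, the value of $f_{vj}$ at $(X_v,Y_v)=(1,0)$, to the value of $f_{vj}$ at $(X_v,Y_v)=(1,t)$. Taking the product over the factors of $F$, we obtain
\[
\sigma(F_0)=\sum_{k=0}^aF_kt^k .
\]
Moreover $\sigma(\n)\subseteq\n R[t]$, because $\sigma(Y_i^q)=Y_i^q-t^qX_i^q$. If $F_0$ were in $\n$, then every $F_k$ would be in $\n$, contrary to $F\notin\m^{[q]}$. So $F$ has a monomial $\mu X_v^a$ with $\mu\notin\n$ free of $X_v,Y_v$. By the symmetry between the $X$'s and the $Y$'s, $F'$ has a monomial $\mu'Y_v^b$ with $\mu'\notin\n$ free of $X_v,Y_v$.

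Since $\mu$ and $\mu'$ are coprime, $\mu\mu'X_v^aY_v^b\notin\m^{[q]}$. We check that this monomial arises only once when $FF'$ is expanded. Away from $v$ the factors have disjoint variables, so $F$ must contribute $\mu$ and $F'$ must contribute $\mu'$. Each factor is homogeneous in the $X$'s and in the $Y$'s, so this also determines the powers of $X_v$ and $Y_v$ that it contributes. The monomial therefore has a nonzero coefficient in $FF'$.
\end{proof}

\begin{defn}
A \emph{cactus packing} of $G$ is a subgraph $H$ in which every block is an edge or a triangle, and every vertex lies in at most two blocks. Its \emph{weight} is
\[
\wt(H):=\tfrac12\sum_{C\text{ a block of }H}|C|\;\in\;\tfrac12\Z .
\]
\end{defn}

\begin{prop}\label{prop:lower}
If $H$ is a cactus packing and $h:=\lfloor (q-1)/2\rfloor$, then $\nu_q(J_H)\ge2h\wt(H)$.
\end{prop}

\begin{proof}
For a block $C$ of $H$ put $g_C:=f_e^{2h}$ if $C$ is an edge $e$, and $g_C:=\prod_{e\subseteq C}f_e^h$ if $C$ is a triangle. Then $g_C$ is a product of $h|C|$ generators of $J_H$. It has degree $2h<q$ at each vertex of $C$, so $g_C\notin\m^{[q]}$.

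Order the blocks so that each meets the union of the earlier ones in at most one vertex, and multiply the $g_C$ in this order. A vertex of the current block lies in at most one earlier block, so the product formed so far has degree at most $2h$ there. Thus Lemma \ref{lem:glue} applies at each step, with $v$ the shared vertex, or any vertex of $C$ if none is shared. Hence $\prod_Cg_C$ is an element of $J_H^{2h\wt(H)}R$ outside $\m^{[q]}$.
\end{proof}

\section{Proof of the Threshold Formula for Block Graphs}\label{sec:block}

It remains to find, in a block graph $G$, a cactus packing of weight at least $\PP_{G,\Q}$. We do not round the edge variables of \eqref{eq:PP}. We round the degrees that they induce in each block, and then choose new edges, which is possible because the blocks are complete.

\subsection{The Block Degree Polytope}

\begin{defn}
Let $Q_G$ be the polytope of nonnegative real vectors $d=(d_{B,v})$, indexed by the edges of the forest $T_G$, such that
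\begin{align}
\sum_{B\ni v}d_{B,v}&\le2 &&\text{for each vertex } v,\label{eq:Qv}\\
\sum_{v\in U}(2-d_{B,v})+\sum_{v\in B\smallsetminus U}d_{B,v}&\ge2 &&\text{for each block $B$ and }\varnothing\ne U\subseteq B.\label{eq:QB}
\end{align}
We say that \eqref{eq:Qv} \emph{belongs to} the node $v$ of $T_G$, and \eqref{eq:QB} to the node $B$.
\end{defn}

All coordinates of a point of $Q_G$ lie in $[0,2]$, so every summand in \eqref{eq:QB} is nonnegative.

\begin{prop}\label{prop:integral}
Every vertex of $Q_G$ is integral.
\end{prop}

\begin{proof}
Let $d\in Q_G$, let $\Phi$ be the set of edges of $T_G$ at which $d$ is not an integer, and suppose that $\Phi\ne\varnothing$. We look for a nonzero vector $z$, supported on $\Phi$, that is annihilated by the linear part of every inequality tight at $d$. Then $d\pm\epsilon z\in Q_G$ for small $\epsilon>0$, so $d$ is not a vertex.

No nonnegativity constraint is tight on $\Phi$. An inequality belonging to a node involves exactly the edges at that node, has coefficients $\pm1$, and has an integer constant term. So it cannot be tight if the node meets exactly one edge of $\Phi$. Hence only nodes meeting at least two edges of $\Phi$ impose conditions on $z$. There are fewer than $|\Phi|$ such nodes, because the degrees in the forest $\Phi$ sum to $2|\Phi|$ and this forest has a leaf.

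It now suffices to show that each node imposes at most one linear condition on $z$. This is clear for a node $v$. At a node $B$, suppose that \eqref{eq:QB} is tight for two different sets $U$ and $U'$, and let $D$ be their symmetric difference. The two left sides add up to $4$, and each $v\in D$ contributes exactly $2$ to this sum. So there are two possibilities.
\begin{itemize}
\item If $D=\{v\}$, then subtracting the two equations gives $d_{B,v}=1$. Thus $(B,v)\notin\Phi$, and the two inequalities have equal coefficients on $\Phi$.
\item If $|D|=2$, then each $v\in B\smallsetminus D$ contributes $0$, so $d_{B,v}\in\{0,2\}$ and $(B,v)\notin\Phi$. The two inequalities have opposite coefficients on $\Phi$.
\end{itemize}
In both cases they impose the same condition on $z$.
\end{proof}

\subsection{Optimal Cactus Packings}

\begin{prop}\label{prop:packing}
Every block graph $G$ has a cactus packing $H$ with $\wt(H)\ge\PP_{G,\Q}$.
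\end{prop}

\begin{proof}
Let $x$ be an optimal solution of \eqref{eq:PP}, and let $d_{B,v}$ be the sum of $x_e$ over the edges of $B$ at $v$. Then \eqref{eq:Qv} holds. So does \eqref{eq:QB}, since its left side equals
\[
2|U|-2x(U)+2x(B\smallsetminus U)\ge2 .
\]
The coordinates of this point of $Q_G$ sum to $2\PP_{G,\Q}$. By Proposition \ref{prop:integral} we may replace $d$ by an integral point of $Q_G$ with $\sum d_{B,v}\ge2\PP_{G,\Q}$.

Fix a block $B$ on which $d$ is not identically zero. Call $v\in B$ \emph{single} if $d_{B,v}=1$ and \emph{double} if $d_{B,v}=2$. Taking $U=\{v\in B\mid d_{B,v}>0\}$ in \eqref{eq:QB} shows that there are at least two single vertices. Since $B$ is complete, we can choose edges and triangles in $B$ as follows.
\begin{enumerate}
\item Join single vertices in disjoint pairs until only two or three remain.
\item From one of those remaining, run a path whose other vertices are exactly the double vertices. This path may have length zero.
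\item Take the edge or triangle spanned by the last vertex of the path and the other one or two remaining single vertices.
\end{enumerate}
Each $v\in B$ lies in exactly $d_{B,v}$ of the chosen edges and triangles, and they form no cycle other than the possible triangle.

Let $H$ be the union of these pieces over all $B$. Every cycle of $G$ lies in one block, so the pieces are precisely the blocks of $H$. By \eqref{eq:Qv} each vertex lies in at most two of them. Thus $H$ is a cactus packing, and $\wt(H)=\frac12\sum d_{B,v}\ge\PP_{G,\Q}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nu}]
For any cactus packing $H$ of $G$, Propositions \ref{prop:lower} and \ref{prop:upper} give
\[
2\left\lfloor\tfrac{q-1}{2}\right\rfloor\wt(H)\le\nu_q(J_H)\le\nu_q(J_G)\le(q-1)\PP_{G,\Q}.
\]
Dividing by $q$ and letting $q\to\infty$, we get
\begin{equation}\label{eq:chain}
\wt(H)\le\ft(J_{H,p})\le\ft(J_{G,p})\le\PP_{G,\Q}.
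\end{equation}
For the packing of Proposition \ref{prop:packing}, equality holds throughout \eqref{eq:chain}. This proves Theorem \ref{thm:nu}, and shows that $\ft(J_{G,p})=\PP_{G,\Q}\in\frac12\Z$ for every $p$. Theorem \ref{thm:MTW} then gives $\lct(J_G)=\PP_{G,\Q}$.
\end{proof}

\begin{ex}
Let $G$ be the triangle on $\{1,2,3\}$ with pendant edges $\{1,4\},\{2,5\},\{3,6\}$. The all-ones vector maximizes the coordinate sum on $Q_G$. It yields $H=G$, of weight $9/2$. For odd $q$ the product constructed above is $(f_{12}f_{13}f_{23})^{(q-1)/2}(f_{14}f_{25}f_{36})^{q-1}$, and $\nu_q(J_G)=\frac92(q-1)$.
\end{ex}

\subsection{Triangle Paths and Two Block Approximations}
The long form of Theorem \ref{thm:main} in \cite{LaC} involves three more notions.

A \emph{triangle path} is a graph whose cycles are pairwise disjoint triangles, in which the vertices on triangles have degree three and all other vertices have degree at most two. A \emph{two block approximation} of $G$ arises by selecting two blocks at each vertex that lies in three or more, and deleting the edges at that vertex which lie in neither. Finally, $\LP_{G,\Q}$ is the maximum of $\sum y_{ij}$ over nonnegative rational vectors indexed by the ordered pairs of adjacent vertices, subject to $\sum_jy_{vj}\le1$ and $\sum_iy_{iv}\le1$ for all $v$, and $\sum_{i,j\in U}y_{ij}\le|U|-1$ for all nonempty $U$. The substitutions $x_{\{i,j\}}=y_{ij}+y_{ji}$ and $y_{ij}=x_{\{i,j\}}/2$ show that $\LP_{G,\Q}=\PP_{G,\Q}$ for every graph.

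\begin{cor}[{\cite[Theorem 4.14]{LaC}}]\label{cor:six}
Let $G$ be a block graph and $p$ a prime. As $H$ ranges over the triangle paths in $G$, and $K$ over the two block approximations of $G$,
\[
\max_H\ft(J_{H,p})=\max_K\ft(J_{K,p})=\max_K\LP_{K,\Q}=\ft(J_{G,p})=\lct(J_G)=\LP_{G,\Q}.
\]
\end{cor}

\begin{proof}
Every subgraph $L$ of $G$ satisfies $\ft(J_{L,p})\le\PP_{L,\Q}\le\PP_{G,\Q}$, by Proposition \ref{prop:upper} and extension by zero. By Theorem \ref{thm:main} it is therefore enough to find a triangle path $H$, contained in some $K$, with $\ft(J_{H,p})=\PP_{G,\Q}$.

Among the cactus packings of maximum weight, choose $H$ with the fewest triangles. By Proposition \ref{prop:packing} and \eqref{eq:chain}, $\ft(J_{H,p})=\PP_{G,\Q}$. Let $\{v,a,b\}$ be a triangle of $H$. If $v$ lay in no other block, deleting $\{a,b\}$ would give a heavier cactus packing. If $v$ lay in a second triangle $\{v,a',b'\}$, deleting $\{a,b\}$, $\{v,a'\}$ and $\{v,b'\}$ would give a cactus packing of the same weight with fewer triangles. So the second block at $v$ is an edge, and $H$ is a triangle path. The edges of $H$ at any vertex lie in at most two blocks of $G$. Selecting these blocks gives $K\supseteq H$.
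\end{proof}

\subsection{Remark on the Case of Arbitrary Graphs}
In characteristic zero no rounding is needed, and the hypothesis on the blocks can be dropped. We use two standard results. First, $\lct(J_G)$ is the supremum of the $c$ for which $(\sum_e|f_e|^2)^{-c}$ is integrable near the origin of $\C^{2n}$ \cite[Section 9.3]{Laz}. Second, by a theorem of Edmonds \cite{Edm}, a nonnegative vector $x$ with $x(U)\le|U|-1$ for all nonempty $U$ is a convex combination of indicator vectors of forests in $G$.

\begin{prop}\label{prop:lct}
For every graph $G$ we have $\lct(J_G)=\PP_{G,\Q}$.
\end{prop}

\begin{proof}
Proposition \ref{prop:upper} and Theorem \ref{thm:MTW} give $\lct(J_G)\le\PP_{G,\Q}$. For the converse, let $x$ be optimal for \eqref{eq:PP} and let $0<s<1$. Then
\[
\Big(\sum_e|f_e|^2\Big)^{-s\PP_{G,\Q}}\le\psi:=\prod_e|f_e|^{-2sx_e},
\]
so it suffices to show that $\psi$ is integrable on $\Omega:=\{|X_i|^2+|Y_i|^2\le1\text{ for all }i\}$.

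The group $SU(2)$ acts on all the pairs $(X_i,Y_i)$ at once, preserving $\psi$, $\Omega$ and Lebesgue measure, and it is transitive on $\mathbb{P}^1$. Fix $n+1$ disjoint open discs in $\mathbb{P}^1$. Any $n$ points $[X_i:Y_i]$ miss one of them. Hence, for some $\rho$, the set $\Omega$ is covered up to a null set by $n+1$ rotated copies of the region where $|X_i|\le1$ and $|Y_i|\le\rho|X_i|$ for all $i$. With $Y_i=t_iX_i$, the integral of $\psi$ over this region is
\[
\prod_{v\in V}\int_{|X_v|\le1}|X_v|^{2-2s\sum_{e\ni v}x_e}\;\cdot\int_{|t_1|,\dots,|t_n|\le\rho}\;\prod_{e=\{i,j\}\in E}|t_i-t_j|^{-2sx_e}.
\]
The integrals in the $X_v$ converge because their exponents exceed $-2$. By Edmonds's theorem and the weighted inequality of arithmetic and geometric means, the last integrand is at most a convex combination of functions $\prod_{\{i,j\}\in\Gamma}|t_i-t_j|^{-2s}$ with $\Gamma$ a forest. Each of these is locally integrable, since its linear forms are independent and $s<1$.
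\end{proof}

This argument says nothing about a fixed prime $p$, nor about the second part of \cite[Conjecture 1.3]{LaC}, which concerns the denominator of $\PP_{G,\Q}$ for an arbitrary graph.

\end{document}
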